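\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Uniform Persistence and Total Destruction of Resonant Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $m$-tori left by a resonance of multiplicity $m_0$ in an analytic nearly integrable Hamiltonian system, with estimates that depend on the perturbation only through its norm. Under R\"ussmann's condition, $2^{m_0}$ tori survive for most frequencies as soon as the reduced action is nondegenerate to an exponentially small order. Every perturbation is exponentially close to one with this property. For $m_0=1$, Kolmogorov's condition alone suffices. In contrast, for $m\ge2$, $m_0\ge3$ and $m+m_0\ge6$, we construct arbitrarily small analytic perturbations of a nondegenerate indefinite Hamiltonian which leave no quasiperiodic $m$-torus of the resonance, whatever its frequency. The example also shows that the exponential scale cannot be improved, apart from the value of an exponent.
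\end{abstract}

\section{Introduction}

We consider the real analytic Hamiltonian
\begin{equation}\label{H}
H(x,u,I)=H_0(I)+P(x,u,I),\qquad (x,u)\in\T^m\times\T^{m_0},\quad I=(y,v)\in G,
\end{equation}
where $\T=\R/2\pi\Z$, $d=m+m_0$, and $G\subset\R^d$ is compact. We fix $s>0$ such that $H_0$ is holomorphic and bounded on the complex $s$-neighborhood of $G$, and write $\|P\|$ for the supremum of $|P|$ on the complex $s$-neighborhood of $\T^d\times G$. The coordinates are adapted to a resonance of multiplicity $m_0$, which can always be arranged by a unimodular change \cite{Tre}. Thus the resonant surface is $\{\partial_vH_0=0\}$, and each unperturbed torus over it is foliated by the invariant $m$-tori $u=\mathrm{const}$.

A well known conjecture, recorded by Kappeler and P\"oschel \cite{KP}, predicts that in a nondegenerate system at least $m_0+1$ of these $m$-tori survive a small perturbation, and that generically $2^{m_0}$ do. Its model is the theorem of Bernstein and Katok \cite{BK} for $m=1$ and convex $H_0$, which applies to all perturbations of small norm. For $m\ge2$, nondegenerate critical points of the average of $P$ were continued to tori by Treshch\"ev \cite{Tre} in the hyperbolic case, and in general in \cite{CW,CKLY,LY}. Qian, Li and Yang \cite{QLY} allowed the nondegeneracy to appear at any finite order in the perturbation parameter. They also treated R\"ussmann's condition and fixed energy levels. Without conditions on $P$, Cheng obtained for $m_0=1$ one torus in the convex case \cite{C1}, and two tori on a set of frequencies of positive measure \cite{C2}. For general $m_0$, one torus exists under sign or parity conditions \cite{Tru,CG}.

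Recently Tong, Qin and Li \cite{TQL} proved the following under Kolmogorov's condition, and under a topological weakening of it. For each \emph{fixed} analytic family $P=\ve P'(x,u,I,\ve)$, at least $m_0+1$ tori survive outside a set of frequencies whose measure tends to zero with $\ve$. There are $2^{m_0}$ tori if the Hessian of the first order average has corank at most one at its critical points. The family is chosen before the threshold for $\ve$, and the proof rests on its formal series in $\ve$. This leaves a natural question.
\begin{itemize}
\item[] \emph{How much of the conjecture is true if only the size of $P$ is known?}
\end{itemize}

We first fix the notation. Brackets $[\,\cdot\,]$ denote the mean over $\theta\in\T^m$, $D_\omega=\omega\cdot\partial_\theta$, and $|k|$ is the $\ell^1$-norm. A \textbf{quasiperiodic $m$-torus} with frequency $\omega$ is a continuous map
\[
K(\theta)=(Q(\theta),I(\theta)),\qquad Q(\theta)=(\theta+\xi(\theta),u(\theta)),\qquad D_\omega K=X_H(K),
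\]
where $\xi,u,I$ are periodic vector functions and the components of $\omega$ are rationally independent. For smooth $K$ put
\[
E=[H\circ K],\qquad J_j=[I\cdot\partial_{\theta_j}Q]\quad(1\le j\le m).
\]
Let $\Lambda$ be a closed box in a Euclidean space, and let $I_*=(y_*,v_*):\Lambda\to G$ be a real analytic map into the resonant surface. Typically it is a chart of that surface, or of its intersection with an energy level. Put $\omega_*=\partial_yH_0(I_*)$ and $M=\partial_I^2H_0(I_*)$. For $\cI\subset\{1,\dots,m\}$, let $M_\cI$ be the principal submatrix of $M$ belonging to $v$ and the $y_i$, $i\in\cI$. Let $\bar\omega_\cI$ be the corresponding part of $(\omega_*,0)$. We assume the following on $\Lambda$.
\begin{itemize}
\item[\bf(R)] For some $q\ge1$, $\operatorname{rank}\{\partial_\lambda^\alpha\omega_*:|\alpha|\le q\}=m$.
\item[\bf(T)] For some $\cI$, either (a) $\det M_\cI\ne0$, or (b) $\det\begin{pmatrix}M_\cI&\bar\omega_\cI\\ \bar\omega_\cI^T&0\end{pmatrix}\ne0$.
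\end{itemize}
Locally, (Ta) follows from the rank condition (S3) of \cite{QLY}, and (Tb) from (S3) and (S4). Indeed, in a symmetric matrix the principal minor indexed by a basis of rows is nonzero. By the \textbf{Kolmogorov case} we mean $\omega_*(\lambda)=\lambda$, $q=1$, and (Ta) with $\cI=\{1,\dots,m\}$.

We look for tori which satisfy, for some $t$ near $1$,
\begin{equation}\label{norm}
\omega_i=t\omega_{*i}\ (i\in\cI),\qquad J_j=y_{*j}\ (j\notin\cI),\qquad
\begin{cases}t=1&\text{in case (a)},\\ E=H_0(I_*)&\text{in case (b)}.\end{cases}
\end{equation}
So the frequencies indexed by $\cI$ are preserved in case (a), while their ratios and the energy are preserved in case (b). When $\|P\|\le\ve$, a \textbf{surviving torus at $\lambda$} will mean a real analytic quasiperiodic $m$-torus satisfying (\ref{norm}), with Diophantine frequency and reducible linearized flow, at $C^1$-distance $O(1/|\log\ve|)$ from a leaf $\theta\mapsto(\theta,b,I_*(\lambda))$.

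Degeneracy is measured by a finite dimensional problem. Put
\[
\Lambda_N=\{\lambda\in\Lambda:\ |k\cdot\omega_*(\lambda)|\ge2N\sqrt\ve\ \text{ for }0<|k|\le N\}.
\]
Given $\lambda\in\Lambda_N$ and $b\in\T^{m_0}$, take $\xi,u,I$ to be trigonometric polynomials of degree $N$ with $[\xi]=0$ and $[u]=b$. Impose (\ref{norm}), and require the Fourier coefficients of $D_\omega K-X_H(K)$ of order at most $N$ to vanish, except for the mean of the action components. By Lemma \ref{gal}, this problem has a unique solution near the unperturbed one. The \textbf{reduced action} is its value
\[
W_N(b,\lambda)=E-\omega_*\cdot J .
\]
To first order, $\partial_bW_N$ is the gradient of the average $[P(\cdot,b,I_*)]$.

In the following statements the constants depend only on $H_0$, $s$ and $I_*$.

\begin{theorem}\label{T1}
Assume {\bf(R)} and {\bf(T)}. There are $\ve_0,A,C>0$ with the following property. Let $\|P\|\le\ve\le\ve_0$, $0<\mu\le\ve$ and $N=\lceil A|\log\mu|\rceil$. Then there is a set $\Lambda'\subset\Lambda_N$ with
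\[
|\Lambda\setminus\Lambda'|\le\ve^{\frac1{2q}}|\log\mu|^C
\]
such that, for $\lambda\in\Lambda'$, every critical point of $W_N(\cdot,\lambda)$ at which $|\det\partial_b^2W_N|\ge\mu$ gives a surviving torus at $\lambda$. Distinct points give disjoint tori. In particular, if all critical points satisfy this bound, at least $2^{m_0}$ tori survive.
\end{theorem}

Nondegeneracy of finite order corresponds to $\mu=\ve^\kappa$. For every $\kappa$ the excluded measure is then $\ve^{1/2q}$ up to logarithms, which is $\sqrt\ve$ in the Kolmogorov case. But the estimate remains useful down to $\mu=\exp(-\ve^{-c})$ for small $c>0$, where no finite order of perturbation theory sees the nondegeneracy.

To compare with \cite{QLY}, let $P=\ve P'(\cdot,\ve)$ be analytic in $\ve$. If $\omega_*(\lambda)$ is Diophantine, the problem above without truncation has a unique formal solution in powers of $\ve$. Let $W^{\le\kappa}$ be its reduced action up to order $\ve^\kappa$. The proof in \cite{QLY} uses a lower bound, by a power of $\ve$, for the Hessian of the potential produced by finitely many averaging steps. Expressed through this series, the result is as follows.

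\begin{cor}\label{C1}
Assume {\bf(R)} and {\bf(T)}. Suppose that for almost every $\lambda$ there is $\kappa$ with
\[
\liminf_{\ve\to0^+}\ \ve^{-\kappa}\min_b\big(|\partial_bW^{\le\kappa}|+|\det\partial_b^2W^{\le\kappa}|\big)>0 .
\]
Then at least $2^{m_0}$ tori survive outside a set of $\lambda$ whose measure tends to $0$ with $\ve$.
\end{cor}

The next two theorems put no condition on $P$ other than its size. The first is a quantitative form of the generic half of the conjecture. For $a\in\R^{2m_0}$ put
\[
P_a=P+\sum_{j=1}^{m_0}(a_{2j-1}\cos u_j+a_{2j}\sin u_j).
\]

\begin{theorem}\label{T2}
Assume {\bf(R)} and {\bf(T)}. Let $\|P\|\le\ve\le\ve_0$ and $0<\rho\le\ve$. For all $a\in(-\rho,\rho)^{2m_0}$ outside a set of relative measure $\rho$, the Hamiltonian $H_0+P_a$ has at least $2^{m_0}$ surviving tori at every $\lambda$ outside a set of measure $\ve^{1/2q}|\log\rho|^C$.
\end{theorem}

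\begin{theorem}\label{T3}
Let $m_0=1$, in the Kolmogorov case. For every $P$ with $\|P\|\le\ve\le\ve_0$, at least two tori survive at every frequency outside a set of measure $\sqrt\ve\,|\log\ve|^C$.
\end{theorem}

One would like Theorem \ref{T3} to hold for all $m_0$, with $m_0+1$ tori. This is false, even if one asks for a single torus and lets its frequency be arbitrary.

\begin{theorem}\label{T4}
Let $m\ge2$, $m_0\ge3$ and $d\ge6$. There are a nondegenerate quadratic form $H_0$ and a box $G$, belonging to the Kolmogorov case with $\Lambda=[1,2]\times[-1,1]^{m-1}$, with the following property. For every $s>0$ and all small $\ve>0$ there is a real analytic $P$ with $\|P\|\le\ve$ such that:
\begin{itemize}
\item[\bf i)] $H_0+P$ has no quasiperiodic $m$-torus in $\T^d\times G$.
\item[\bf ii)] If $\|\hat P-P\|\le\exp(-\ve^{-16})$, then $H_0+\hat P$ has no quasiperiodic $m$-torus in $\T^d\times G$ whose Lipschitz constant is at most $e^{1/\ve}$ and whose frequency satisfies $|k\cdot\omega|\ge e^{-1/\ve}|k|^{-m}$ for all $k\ne0$.
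\end{itemize}
If $m_0\ge4$, the block $\partial_v^2H_0$ is also nonsingular.
\end{theorem}

\begin{remark}
The frequencies in $\Lambda$ not covered by ii) have measure $O(e^{-1/\ve})$. Hence both halves of the conjecture fail in their uniform version, even when they are only claimed for most frequencies. In particular, the threshold in \cite{TQL} cannot be made to depend on the norm alone.
\end{remark}

\begin{remark}
For the $H_0$ of Theorem \ref{T4}, call $P$ bad if fewer than $2^{m_0}$ tori survive for at least half of the frequencies. Let $\rho(\ve)$ be the supremum of the radii of balls of bad perturbations with center in $\{\|P\|\le\ve\}$. Theorems \ref{T2} and \ref{T4} give
\[
\exp(-\ve^{-16})\le\rho(\ve)\le\exp(-\ve^{-c})
\]
for some $c>0$. So the exponential scale is the true one. We have not determined the best exponent.
\end{remark}

\begin{remark}
The form $H_0$ in Theorem \ref{T4} is indefinite. We do not settle the uniform conjecture for convex $H_0$ with $m_0\ge2$, for $m_0=2$, or for $(m,m_0)=(2,3)$. Also, our positive results do not contain the bound $m_0+1$ of \cite{TQL} for a fixed family which is degenerate to all orders.
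\end{remark}

The difficulty behind all four theorems is the same. An almost degenerate critical point moves very fast with $\lambda$, so one of its normal frequencies may stay equal to some $k\cdot\omega$ on a whole region of parameters. We call this \emph{locking}. At precision $\mu$ the critical set is algebraic of degree $|\log\mu|^C$, and we show that this limits the measure of the locked regions. In the example we use a product of about $\ve^{-2}$ factors to lock every critical point for every frequency.

The tools are largely classical. The finite dimensional reduction is in the spirit of \cite{CZ}. Counterterms and their smooth extension in the parameters go back to Moser \cite{Mos} and Herman, see \cite{BHS}. We solve simultaneously for a torus with prescribed means and a frame along it, as in \cite{TQL}. Polynomial approximation in measure estimates follows Yomdin \cite{Yom} and Bourgain \cite{Bou}.

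Section \ref{S2} contains a general theorem on tori with counterterms, together with the estimate against locking. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{S3}. Section \ref{S4}, which can be read on its own, gives the example. Elementary sublevel estimates are collected in the Appendix.

\section{Hamiltonian systems with counterterms}\label{S2}

Put $\delta=\sqrt\ve$, $\sigma=\min(s,1)/8$ and $\|w\|_\sigma=\sum_k|w_k|e^{\sigma|k|}$. The constants $C,c>0$ do not depend on $P$, $\ve$, $\mu$, $A$ or the iteration step. We always choose $A$ first and $\ve_0$ afterwards. We may assume $N\delta\le1$, since otherwise the measure bounds to be proved are trivial.

In the variables $Q=(x,u)$ and $p=(I-I_*(\lambda))/\delta$, the vector field is
\begin{equation}\label{X}
\begin{gathered}
X=(\omega_*,0,0)+\delta f,\qquad f=(f_Q,f_p),\\
f_Q=Mp+O(\delta),\qquad f_p=-\ve^{-1}\partial_QP(Q,I_*+\delta p).
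\end{gathered}
\end{equation}
Here $f$ is holomorphic and bounded by $C$ for $|\operatorname{Im}Q|<s/2$, $|p|<1$ and $\lambda$ in a fixed complex neighborhood of $\Lambda$.

The parameter is $(b,\lambda)$. Write $\omega=\omega_*+\delta\nu$ and $t=1+\delta t'$. The unknown is $U=(K,\nu,t',F,Y,B)$. Here $K=(Q,p)$ is the torus, $F=(F_x,F_u)\in\mathbb C^d$ is a counterterm, and $Y(\theta)$ and $B$ are $2d\times2d$ matrices, with $B$ constant. Put
\[
e_1=X(K)+\delta(0,F)-D_\omega K,\qquad e_3=DX(K)Y-YB-D_\omega Y .
\]
Let $e_2$ be the vector with components
\[
[Q-(\theta,b)],\qquad \nu_i-t'\omega_{*i}\ (i\in\cI),\qquad (J_j-y_{*j})/\delta\ (j\notin\cI),
\]
followed by $t'$ in case (a) and by $(E-H_0(I_*))/\delta$ in case (b). We want $e_1=e_2=e_3=0$. Condition (T) says that the linear map
\[
L(z,\nu,t')=\big(Mz-(\nu,0);\ (\nu_i-t'\omega_{*i})_{i\in\cI};\ (z_j)_{j\le m,\,j\notin\cI};\ t'\text{ or }(\omega_*,0)\cdot z\big)
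\]
is invertible.

\subsection{The truncated problem}

Let $\mathcal O$ be the set of $(b,\lambda)$ in a fixed small complex neighborhood of $\T^{m_0}\times\Lambda$ for which $|k\cdot\omega_*|>N\delta$ whenever $0<|k|\le N$. It contains the complex $c\delta$-neighborhood of $\T^{m_0}\times\Lambda_N$.

\begin{lemma}\label{gal}
Let $N$ be large and $N\delta\le1$. There is a holomorphic family $U_0$ on $\mathcal O$, real for real parameters, with the following properties. The functions $K_0-(\theta,b,0)$ and $Y_0$ are trigonometric polynomials of degree $N$. We have $e_2=0$, and $e_1,e_3$ have no modes $|k|\le N$. Moreover,
\begin{gather*}
\|K_0-(\theta,b,0)\|_\sigma+\|Y_0-\mathrm{Id}\|_\sigma+|\nu_0|+|t_0'|\le C/N,\qquad |F_0|\le C,\\
B_0=\delta[Df(\theta,b,0)]+O(\delta/N),\qquad \|e_1\|_{\sigma/2}+\|e_3\|_{\sigma/2}\le Ce^{-\sigma N/2}.
\end{gather*}
The triple $(K_0,\nu_0,t'_0)$ is unique in a ball of fixed radius, and is also holomorphic in $P$.
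\end{lemma}

\begin{proof}
Write $K=(\theta,b,z)+w$ with $[w]=0$, and put $F=-[f_p(K)]$. Let $\Pi_N$ be the projection on the modes $0<|k|\le N$. We have $(J_j-y_{*j})/\delta=z_j+[w_p\cdot\partial_{\theta_j}w_Q]$. By (\ref{X}), the equations therefore take the form
\[
w=\delta D_\omega^{-1}\Pi_Nf(K),\qquad L(z,\nu,t')=O(\delta+\|w\|_\sigma^2).
\]
Consider a ball of small fixed radius $r$ in the space of $(w,z,\nu,t')$. There $|k\cdot\omega|\ge N\delta/2$ for $0<|k|\le N$. Also $\|f(K)\|_\sigma\le C$, by Taylor expansion in the Banach algebra with norm $\|\cdot\|_\sigma$. The equations thus define a holomorphic map of the ball which is bounded by $C(N^{-1}+r^2)\le r/8$. By Cauchy's estimate it contracts the ball of radius $r/2$. Its fixed point is $O(1/N)$.

Next put $Y=\mathrm{Id}+Z$ and $B=[DX(K_0)Y]$, and solve
\[
Z=D_\omega^{-1}\Pi_N\big(DX(K_0)Y-YB\big)
\]
in the same way, using $DX=\delta Df$. The errors are tails of functions bounded in $\|\cdot\|_\sigma$.
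\end{proof}

\begin{lemma}\label{var}
For a family $U$ with $e_1=e_2=0$, the function $W=E-\omega_*\cdot J$ satisfies
\begin{equation}\label{id}
F_x=0,\qquad t\,\partial_bW=\ve F_u .
\end{equation}
The same identities hold for $U_0$. For any family near $U_0$, they hold up to
\[
C\delta^{-1}(1+\|\partial_bK\|_{\sigma/4})(\|e_1\|_0+|e_2|+|\partial_be_2|).
\]
\end{lemma}

\begin{proof}
The equation $e_1=0$ reads $\partial_IH(K)=D_\omega Q$, $\partial_QH(K)=\ve F-D_\omega I$. Let $\partial$ be a derivative with respect to $\theta$ or $b$. Integration by parts gives
\[
[\partial(H\circ K)]=\ve F\cdot[\partial Q]+\sum_j\omega_j[\partial(I\cdot\partial_{\theta_j}Q)].
\]
Derivatives in $\theta$ give $F_x=0$. Derivatives in $b$ give $\partial_bE=\ve F_u+\omega\cdot\partial_bJ$. By (\ref{norm}), $\omega\cdot\partial_bJ=t\omega_*\cdot\partial_bJ$ and $\partial_bE=t\,\partial_bE$. This proves (\ref{id}).

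The error $e_1$ enters this computation only through its integral against $\partial K$, which gives the last assertion. For $U_0$ that integral vanishes, because $\partial K_0$ has degree $N$.
\end{proof}

Thus $W_N$ is the function $W$ of the family $U_0$.

\subsection{A general theorem}

Let $\operatorname{ad}B(Z)=BZ-ZB$ and $n_0=2d+4d^2$. For $\zeta\in\mathbb C$ put
\[
\cD(\zeta,B)=\det(i\zeta-B)\det(i\zeta-\operatorname{ad}B)=\prod_{l=1}^{n_0}(i\zeta-\Delta_l).
\]
The \emph{shifts} $\Delta_l$ are the eigenvalues of $B$ and their differences.

\begin{theorem}\label{kam}
Fix $\ell,\tau,A_0\ge2$ and put $\gamma=\mu^{A_0}$. Let $A$ be large, $\ve_0$ small and $N=\lceil A|\log\mu|\rceil$. Then there are real functions $\tilde W,\tilde\omega,\tilde B$ on the real part of $\mathcal O$, which differ from $W_N,\omega_0,B_0$ by at most $\gamma$ in $C^\ell$, with the following property. Suppose that $\lambda\in\Lambda_N$, that $\partial_b\tilde W(b,\lambda)=0$, and that at $(b,\lambda)$
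\begin{equation}\label{mel}
|\cD(k\cdot\tilde\omega,\tilde B)|>\gamma|k|^{-\tau}\qquad\text{for all }k\ne0.
\end{equation}
Then there is a surviving torus at $\lambda$ with frequency $\tilde\omega$ and $[u]=b$.
\end{theorem}

The proof occupies the next two subsections. For $n\ge0$ put
\[
\sigma_n=\tfrac\sigma4(1+2^{-n}),\qquad N_n=4^{n+2}N,\qquad \eta_n=\exp\big(-\tfrac13\sigma N(\tfrac32)^n\big).
\]
We write $\Theta_n$ for any quantity $(N_n/\gamma)^{C}$, where the exponent may depend on $\ell$ and $\tau$. For any preassigned $L_0$, taking $A$ large gives
\begin{equation}\label{small}
\eta_n\le(\gamma/N_n)^{L_0}\qquad\text{for all }n.
\end{equation}

\subsection{KAM step}

\begin{lemma}\label{step}
Suppose that $U$ is within $\gamma$ of $U_0$, and that its errors $e_1,e_2,e_3$ are at most $\eta_n$, both in the norm $\|\cdot\|_{\sigma_n}$. Suppose also that $|\cD(k\cdot\omega,B)|\ge\frac14\gamma|k|^{-\tau}$ for $0<|k|\le N_n$. Then there is $U_+$ with $\|U_+-U\|_{\sigma_{n+1}}\le\Theta_n\eta_n$ whose errors are at most $\Theta_n\eta_n^2$ in $\|\cdot\|_{\sigma_{n+1}}$. The construction is holomorphic and preserves reality.
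\end{lemma}

\begin{proof}
Split the loss $\sigma_n-\sigma_{n+1}$ into four equal parts. Over one part, a derivative costs a factor $\Theta_n$, and a Fourier tail beyond $N_n$ gains a factor $\eta_n$. By Cramer's rule,
\begin{equation}\label{res}
|(ik\cdot\omega-B)^{-1}|+|(ik\cdot\omega-\operatorname{ad}B)^{-1}|\le C\gamma^{-1}|k|^{\tau+n_0}\qquad(0<|k|\le N_n).
\end{equation}
For $0<|k|\le N$ we also have $|(ik\cdot\omega-B)^{-1}|\le C/(N\delta)$, because $|B|\le C\delta$.

We first correct $K,\nu,t',F$ by $Y\phi,\hat\nu,\hat t,\hat F$, with $\phi$ of degree $N_n$. We require that, on the modes $|k|\le N_n$,
\begin{equation}\label{hom}
(D_\omega-B)\phi=Y^{-1}\big(e_1+\delta(0,\hat F)-\delta\,\partial_\theta K\,\hat\nu\big),
\end{equation}
and that the linearization of $e_2=0$ holds.

The nonzero modes of $\phi$ are determined by (\ref{hom}) as affine functions of $(\hat F,\hat\nu)$. The constant part is $O(\Theta_n\eta_n)$. The linear part is $O(1/N)$ in the norm $\|\cdot\|_0$. Indeed, the modes $|k|\le N$ contribute $C\delta/(N\delta)$. The others contribute at most $C\gamma^{-1}\sum_{|k|>N}|k|^{\tau+n_0}e^{-\sigma|k|/8}\le1/N$.

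There remain the mean of (\ref{hom}), which we divide by $\delta$, and the linearization of $e_2=0$. The differential of $e_2$ is bounded with respect to $\|\cdot\|_0$; for $J_j$ this follows by an integration by parts. So we obtain a square linear system for $[\phi]=(\phi_Q,\phi_p)$ and $\hat\nu,\hat t,\hat F$, with right-hand side $O(\Theta_n\eta_n)$. By Lemma \ref{gal}, its matrix is within $C/N$ of that of the map
\[
(\phi_Q,\phi_p,\hat\nu,\hat t,\hat F)\mapsto\big(\phi_Q,\ L(\phi_p,\hat\nu,\hat t),\ \hat F+[\partial_Qf_p(\theta,b,0)]\phi_Q\big),
\]
up to the order and signs of the rows. This map has a bounded inverse. Hence all corrections are $O(\Theta_n\eta_n)$.

The new $e_2$ is quadratic in the corrections. The new $e_1$ consists of $e_3\phi$, terms quadratic in the corrections, and $Y$ times the tail of the right-hand side of (\ref{hom}). Both are therefore $O(\Theta_n\eta_n^2)$.

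With the new torus and frequency, the error of the frame is
\[
e_3'=DX(K_+)Y-YB-D_{\omega_+}Y=O(\Theta_n\eta_n).
\]
Put $\hat B=[Y^{-1}e_3']$, and solve $(D_\omega-\operatorname{ad}B)Z=\Pi_{N_n}(Y^{-1}e_3')$ by (\ref{res}). For $Y_+=Y(\mathrm{Id}+Z)$ and $B_+=B+\hat B$, the new $e_3$ equals
\[
Y\big(Y^{-1}e_3'-\hat B-\Pi_{N_n}(Y^{-1}e_3')\big)+e_3'Z-YZ\hat B-Y(D_{\omega_+}-D_\omega)Z .
\]
This is $O(\Theta_n\eta_n^2)$.
\end{proof}

\subsection{Iteration and convergence}

Put $\cP_0=\T^{m_0}\times\Lambda_N$, $r_0=\mu$, $r_{n+1}=\gamma^3N_n^{-\tau-n_0}$, and
\[
\cP_{n+1}=\{(b,\lambda)\in\cP_n:\ |\cD(k\cdot\omega_n,B_n)|\ge\tfrac12\gamma|k|^{-\tau}\ \text{ for }0<|k|\le N_n\}.
\]
Suppose that $U_n$ has been constructed on the complex $r_n$-neighborhood of $\cP_n$, with errors at most $\eta_n$ and with $\|U_{j+1}-U_j\|_{\sigma_{j+1}}\le\Theta_j\eta_j$ for $j<n$. For $n=0$ this is Lemma \ref{gal}. By Cauchy's estimate and (\ref{small}), the first derivatives of $\omega_n$ and $B_n$ are $O(1/\mu)$ on the $r_n/2$-neighborhood. So the hypotheses of Lemma \ref{step} hold on the $r_{n+1}$-neighborhood of $\cP_{n+1}$. That lemma gives $U_{n+1}$, and $\Theta_n\eta_n^2\le\eta_{n+1}$ by (\ref{small}).

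Choose smooth cutoffs $\chi_n$ on the real parameter space, equal to $1$ near $\cP_{n+1}$, supported in its $r_{n+1}/2$-neighborhood, and with $C^\ell$-norm $O(r_{n+1}^{-\ell})$. Write $W^{(n)}$ for the function $W$ of $U_n$, and set
\[
\tilde W=W_N+\sum_{n\ge0}\chi_n\big(W^{(n+1)}-W^{(n)}\big).
\]
Define $\tilde\omega$ and $\tilde B$ in the same way. The $n$-th terms are $O(\Theta_n\eta_n)$ in $C^\ell$, which gives the required closeness. Moreover, at every point of $\cP_n$,
\begin{equation}\label{close}
\tilde W-W^{(n)},\ \ \tilde\omega-\omega_n,\ \ \tilde B-B_n\quad\text{are }O(\eta_n^{1/2}),\text{ with derivatives up to order }\ell.
\end{equation}
By (\ref{small}) and induction, a point of $\cP_0$ which satisfies (\ref{mel}) for $0<|k|\le N_n$ lies in $\cP_{n+1}$.

If (\ref{mel}) holds for all $k$, then $U_n$ converges in $\|\cdot\|_{\sigma/4}$ to a solution of $e_1=e_2=e_3=0$. By Lemma \ref{var} and (\ref{close}), the limit has $F_x=0$ and $\ve F_u=t\,\partial_b\tilde W$. So $F=0$ at a critical point of $\tilde W$, and $K$ is an invariant torus. The frame $Y$ reduces its linearized flow. Its frequency is Diophantine by (\ref{mel}), since $0$ is a shift. This proves Theorem \ref{kam}. \qed

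\subsection{Measure estimate}

By (R), polarization and compactness, there are $c_0>0$, a finite set of unit vectors $e$, and a finite cover of $\Lambda$ by small balls with the following property. For each ball and each $k\ne0$ there are $e$ and $0\le j\le q$ such that
\begin{equation}\label{trans}
|\partial_e^j(k\cdot\omega_*)|\ge c_0|k|\qquad\text{on the ball}.
\end{equation}
Fix a ball, and let $\cK_e$ be the set of $k$ for which the direction $e$ works. Lemma \ref{sub}(a) and Fubini's theorem give
\begin{equation}\label{LN}
|\Lambda\setminus\Lambda_N|\le CN^m(N\delta)^{1/q}.
\end{equation}
Put $\ell_0=n_0q+1$ and $\tau_0=(m+1)n_0q$. The following lemma limits locking.

\begin{lemma}\label{lock}
There are constants $A_1,C$ such that the following holds for $0<\mu\le\beta$ with $\beta$ small. Let $\mathcal J$ be a segment in the ball, parallel to $e$. Let $\mathcal Q\subset\R^{m_0}$ be a cube with side in $[\mu,1]$. Let $\Phi,\omega,B$ be real functions on $2\mathcal Q\times\mathcal J$, with values in $\R^{m_0}$, $\R^m$ and the $2d\times2d$ matrices, and with $C^{\ell_0}$-norms at most $\mu^{-3\ell_0}$. Suppose that $\Phi$, $\omega-\omega_*$ and $B$ are within $\mu^{A_1}$, in $C^{\ell_0}$, of polynomials of degree at most $D$, where $D\ge2$.

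Consider the $\lambda\in\mathcal J$ for which there are $b\in\mathcal Q$ and $k\in\cK_e$ such that, at $(b,\lambda)$,
\begin{gather*}
\Phi=0,\qquad|\det\partial_b\Phi|\ge\mu,\qquad|\omega-\omega_*|\le\beta,\qquad\operatorname{spec}B\subset\{|z|\le\beta\},\\
|\cD(k\cdot\omega,B)|\le\mu^{A_1}|k|^{-\tau_0}.
\end{gather*}
They form a set of length at most $D^C\beta^{1/q}$.
\end{lemma}

\begin{proof}
Let $h$ be arclength on $\mathcal J$, and denote the polynomials by $\Phi^\sharp$, $\omega^\sharp-\omega_*$ and $B^\sharp$. Exponents called $C$ below are independent of $A_1$.

\emph{Step 1: the algebraic curve.} Let $\Gamma$ be the set of $(h,b,\Delta)\in\mathcal J\times\frac32\mathcal Q\times\mathbb C^{n_0}$ such that
\[
\Phi^\sharp=0,\qquad|\det\partial_b\Phi^\sharp|\ge\mu/2,\qquad|\omega^\sharp-\omega_*|\le2\beta,\qquad|\Delta_l|\le4\beta,
\]
and $\Delta$ lists the shifts of $B^\sharp$. This set is semialgebraic and has finite fibers over $h$.

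When the number of variables is bounded, quantifier elimination and cylindrical decomposition have complexity polynomial in the number and the degrees of the polynomials \cite[Chapter 11]{BPR}. Conditions on derivatives of order at most $q$ of a semialgebraic function are given by first order formulas of bounded length. Hence, after deleting finitely many values of $h$, the set $\Gamma$ is a union of at most $D^C$ graphs of $C^q$ maps over intervals, with the following dichotomy. Let $\psi$ be a component of $\omega^\sharp-\omega_*$ or of $\operatorname{Im}\Delta$ along such an arc, and let $1\le j\le q$. Then either $|\psi^{(j)}|\le c_0/4$ on the whole arc, or $|\psi^{(j)}|>c_0/4$ on the whole arc.

Since $|\psi|\le4\beta$, Lemma \ref{sub}(a) shows that an arc on which the second alternative occurs lies over an interval of length at most $C\beta^{1/q}$. We discard all these intervals. On each remaining arc, (\ref{trans}) gives, for every $k\in\cK_e$, an order $j\le q$ such that
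\begin{equation}\label{flat}
\Big|\frac{d^j}{dh^j}\,k\cdot\omega^\sharp\Big|\ge\frac{c_0}2|k|,\qquad
\Big|\frac{d^j}{dh^j}\big(k\cdot\omega^\sharp-\operatorname{Im}\Delta_l\big)\Big|\ge\frac{c_0}2|k|\quad\text{for all }l.
\end{equation}

\emph{Step 2: the true branch.} Let $b^\sharp(h)$ be the $b$-component of a remaining arc. For large $A_1$, the implicit function theorem gives a curve $b(h)$ of zeros of $\Phi$, unique in a $\mu^C$-neighborhood of $b^\sharp(h)$. It satisfies $|b|_{C^{\ell_0}}\le\mu^{-C}$ and $|b-b^\sharp|_{C^q}\le\mu^{A_1-C}$. Conversely, every zero as in the statement is $\mu^{A_1-C}$-close to a zero of $\Phi^\sharp$ with the same $h$. By H\"older continuity of eigenvalues, the latter gives a point of $\Gamma$. So, outside the discarded set, it suffices to study the functions
\[
g_k(h)=\cD\big(k\cdot\omega(b(h),h),\,B(b(h),h)\big).
\]

\emph{Step 3: large $k$.} Along the curve,
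\[
|k|^{-n_0}g_k=(ik\cdot\omega/|k|)^{n_0}+O(\mu^{-C}/|k|)\quad\text{in }C^{\ell_0}.
\]
By (\ref{flat}) and Lemma \ref{sub}(c), at each point some derivative of order at most $n_0q$ of the first term has modulus at least $\mu^C$. The same holds for $|k|^{-n_0}g_k$ if $|k|\ge\mu^{-C_1}$, with a suitable $C_1$ independent of $A_1$. By Lemma \ref{sub}(b), these $k$ exclude a total length at most
\[
\mu^{-C}\sum_{k\neq0}\big(\mu^{A_1}|k|^{-\tau_0}\big)^{1/(n_0q)}\le\mu .
\]

\emph{Step 4: small $k$.} If $|k|<\mu^{-C_1}$, then $g_k$ is within $\mu^{A_1/2}$ of $\prod_l(ik\cdot\omega^\sharp-\Delta_l)$. So $|g_k|\le\mu^{A_1}$ forces $|k\cdot\omega^\sharp-\operatorname{Im}\Delta_l|\le(2\mu^{A_1/2})^{1/n_0}$ for some $l$. By (\ref{flat}) and Lemma \ref{sub}(a), these $k$ exclude a total length at most $C\mu^{-mC_1}\mu^{A_1/(2n_0q)}\le\mu$.

Summing over the arcs proves the lemma.
\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T3}}\label{S3}

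\subsection{Proof of Theorem \ref{T1}}

Apply Theorem \ref{kam} with $\ell>\ell_0$, $\tau\ge\tau_0$ and $A_0>A_1+3$. Put $\Phi=\partial_b\tilde W$. Let $\mathcal B_k$ be the compact set of $\lambda\in\Lambda_N$ for which there is $b$ with
\[
\Phi=0,\qquad|\det\partial_b\Phi|\ge\mu/2,\qquad|\cD(k\cdot\tilde\omega,\tilde B)|\le\gamma|k|^{-\tau}.
\]
Define $\Lambda'=\Lambda_N\setminus\bigcup_k\mathcal B_k$.

By (\ref{id}), all $b$-derivatives of $W_N$ are $O(\ve)$. So the critical points with $|\det\partial_b^2W_N|\ge\mu$ are $c\mu$-separated. Within $\mu^2$ of each of them there is a zero of $\Phi$ with $|\det\partial_b\Phi|\ge\mu/2$. For $\lambda\in\Lambda'$, Theorem \ref{kam} gives a torus for each such zero. These tori are disjoint, because the time averages of $u$ on them differ modulo $2\pi$. The bound $2^{m_0}$ is the Morse inequality on $\T^{m_0}$.

It remains to estimate the measure. Fix a ball, a direction $e$, and a chord parallel to $e$ which meets $\Lambda_N$, with coordinate $h$. For $0<|k|\le N$, let $\pi_k$ be the Taylor polynomial of degree $N$ of $k\cdot\omega_*$ on the chord. As the ball is small and $A$ is large, $\pi_k$ approximates $k\cdot\omega_*$ within $N\delta/10$ on a fixed complex neighborhood of the chord. Let $Z$ be the set of all complex zeros of the $\pi_k$, so that $\#Z\le CN^{m+1}$. Factoring $\pi_k$ shows that
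\[
|\pi_k(h')|\ge\tfrac34|\pi_k(h)|\qquad\text{if }|h'-h|\le\operatorname{dist}(h,Z)/(4N).
\]
Hence, if $h\in\Lambda_N$, then $U_0$ is defined on the complex disc about $h$ of radius $\min\{c,\operatorname{dist}(h,Z)/(4N)\}$.

Discard the points within $\ve$ of $Z$, and group the others by the dyadic size of their distance to $Z$. In this way the remaining points of $\Lambda_N$ on the chord are covered by $N^C$ intervals $\mathcal J$, of radii at least $\mu^2$, such that $U_0$ is holomorphic on the concentric discs of eight times the radius. Cover $\T^{m_0}$ by a fixed number of small cubes $\mathcal Q$. On $2\mathcal Q\times\mathcal J$, the Taylor polynomials of degree $N$ approximate $\partial_bW_N$, $\omega_0-\omega_*$ and $B_0$ in $C^{\ell_0}$ within $C2^{-N}\mu^{-2\ell_0}\le\gamma$.

Lemma \ref{lock} therefore applies to $\Phi,\tilde\omega,\tilde B$, with $\mu/2$ in place of $\mu$, $D=N$ and $\beta=C\delta$. It shows that $\bigcup_{k\in\cK_e}\mathcal B_k$ meets the chord in length at most $N^C\delta^{1/q}$. Fubini's theorem and (\ref{LN}) give $|\Lambda\setminus\Lambda'|\le N^C\delta^{1/q}$. \qed

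\subsection{Proof of Corollary \ref{C1}}

If the hypothesis holds at $\lambda$ for some $\kappa$, it holds for all larger $\kappa$. So it suffices to treat the set of $\lambda$ for which a given $\kappa$ works. Take $\mu=\ve^{L_1}$ with $L_1>\kappa$ large, and fix $\lambda$ with $\omega_*(\lambda)$ Diophantine.

Lemma \ref{gal} applies with $\delta$ replaced by a fixed negative power of $N$. Hence $W_N$ is holomorphic and bounded for complex $|\ve|\le N^{-C'}$, with $C'$ depending on $\lambda$. So it differs from its Taylor polynomial of degree $\kappa$ by $\ve^{\kappa+1}N^{O(1)}$. The coefficients of that polynomial come from the same finite recursion as those of $W^{\le\kappa}$, with Fourier truncations inserted. They therefore differ from them by $O(e^{-cN})$, with $c>0$ depending on $\kappa$ but not on $\lambda$.

Thus $W_N-W^{\le\kappa}=o(\ve^\kappa)$ in $C^2(\T^{m_0})$ when $L_1$ is large. For small $\ve$, all critical points of $W_N(\cdot,\lambda)$ then satisfy the bound of Theorem \ref{T1}. We conclude by that theorem and dominated convergence. \qed

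\subsection{Proof of Theorem \ref{T2}}

We have $\|P_a\|\le C\ve$ for complex $|a|\le2\ve$. Apply Theorem \ref{T1} with $C\ve$ in place of $\ve$ and with $\mu=\rho^{m_0+3}$. Fix $\lambda\in\Lambda_N$. By Lemmas \ref{gal} and \ref{var},
\[
\mathcal F(b,a):=t\,\partial_bW_N=[\partial_uP_a(\theta,b,I_*)]+O(\ve/N)
\]
for such $a$. By Cauchy's estimate, $\partial_a\mathcal F$ is within $C/N$ of the $a$-derivative of the first term.

Cover $\T^{m_0}$ by a fixed number of small cubes. On each cube and for each $j$, one of $|\sin b_j|$, $|\cos b_j|$ stays above $1/2$. So we can split $a=(a',a'')\in\R^{m_0}\times\R^{m_0}$ in such a way that $\partial_{a'}\mathcal F$ is close to a diagonal matrix, independent of $a$, with entries of modulus at least $1/2$. For fixed $a''$, the equation $\mathcal F=0$ then defines $a'$ as a function of $b$ on an open subset of the cube. Its Jacobian is at most $C|\det\partial_b^2W_N|$.

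By the area formula, the set of $a'$ for which some critical point has $|\det\partial_b^2W_N|<\mu$ has measure at most $C\mu$. The corresponding set of $a$ has relative measure at most $C\mu\rho^{-m_0}=C\rho^3$. Now integrate over $\lambda$ and use Markov's inequality. For all $a$ outside a set of relative measure $\rho$, such a critical point exists only for a set of $\lambda$ of measure $C\rho^2$. Theorem \ref{T1} finishes the proof. \qed

\subsection{Proof of Theorem \ref{T3}}

Here $\omega=\lambda$ and $t=1$ at every step. Put $\kappa=6d+6$ and $\mu=\ve^{100\kappa}$. We use the objects from the proof of Theorem \ref{T1}, with
\[
\tau=\tau_0+2m\kappa A_1,\qquad A_0\ge n_0,
\]
and with a large $\ell$ fixed at the end. Remove from $\Lambda'$ the set, of measure $O(\ve)$, where $|k\cdot\lambda|<\ve|k|^{-m}$ for some $k\ne0$.

For each $\lambda$, the function $\Phi=\partial_b\tilde W$ has at least two zeros on the circle. It suffices to show that, outside a further set of measure $O(\ve)$, every zero satisfies (\ref{mel}). We use the following bounds on the real $c\delta$-neighborhood of $\cP_0$, which come from Cauchy's estimate. The $C^2$-norm of $\Phi$ is bounded, and the derivatives of $\Phi$ and $\tilde B$ of order $j<\ell$ are $O(\delta^{-j})$.

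Let $(b,\lambda)$ be a zero which violates (\ref{mel}). Take a violating $k$ of least norm, and the least $n$ with $|k|\le N_n$. Then $(b,\lambda)\in\cP_n$. Some shift of $\tilde B$ lies within $(\gamma|k|^{-\tau})^{1/n_0}\le\frac12\ve|k|^{-m}$ of $ik\cdot\lambda$. Hence the spectral radius of $\tilde B$ lies in $(\beta/2,\beta]$ for a dyadic number $\beta$ with
\begin{equation}\label{beta}
\tfrac14\ve|k|^{-m}\le\beta\le C\delta .
\end{equation}

\emph{Step 1: the zero is regular in $(b,\lambda)$.} We claim that $|d\Phi|\ge\beta^{2d+2}$ there. Differentiate the definition of $e_1$ for $U_n$ with respect to $\theta$, $b$ and $\lambda$, using the coordinates $(Q,I/\delta)$, in which the vector field does not depend on $\lambda$. Multiply by $Y_n^{-1}$ and take means. For the blocks of columns
\[
V_\theta=[Y_n^{-1}\partial_\theta K_n],\qquad V_b=[Y_n^{-1}\partial_bK_n],\qquad V_\lambda=\big[Y_n^{-1}\big(\delta\,\partial_\lambda K_n+(0,\partial_\lambda I_*)\big)\big],
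\]
we obtain from Lemma \ref{var} and (\ref{close})
\[
B_nV_\theta,\quad B_nV_b,\quad B_nV_\lambda-\delta V_\theta\ =\ O(\varkappa),\qquad\varkappa:=\delta^{-1}\big(|d\Phi|+\eta_n^{1/2}\big).
\]
These $2d-1$ columns are uniformly independent. Indeed, by Lemma \ref{gal} and Cauchy's estimate, they are within $C/N$ of the $d$ angular coordinate vectors and the $m$ columns of $(0,\partial_\lambda I_*)$. Moreover, $\operatorname{tr}DX=0$, and $D_\omega\log\det Y_n$ has zero mean, so $\operatorname{tr}B_n=O(\eta_n)$. It follows that $\tilde B$ is within $C\varkappa$ of a bounded nilpotent matrix, whence $\beta^{2d}\le C\varkappa$. By (\ref{small}) and (\ref{beta}), $\eta_n^{1/2}\le\beta^{2d+2}$. Since $\beta\le C\delta$, the claim follows.

\emph{Step 2: folds are rare.} Put $\beta_1=\beta^{2d+2}$. Cover $\cP_0$ by $C\beta_1^{-m-1}$ cubes of side $c\beta_1$. In a cube which contains a zero with $|d\Phi|\ge\beta_1$, the zero set is a Lipschitz graph of area at most $C\beta_1^m$. The Jacobian of its projection to $\lambda$ is $|\partial_b\Phi|/|d\Phi|$. So the zeros with $|d\Phi|\ge\beta_1$ and $|\partial_b\Phi|<\beta_1^3=\beta^\kappa$ project to a set of measure at most $C\beta_1$. Summing over $\beta$, we discard a set of measure $O(\ve)$.

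\emph{Step 3: the remaining zeros.} Now $|\partial_b\Phi|\ge\beta^\kappa$. Since $\lambda\in\Lambda'$, we have $\beta^\kappa<\mu$, that is, $\beta<\ve^{100}$. Then (\ref{beta}) gives $|k|\ge\beta^{-1/(2m)}$, and so
\[
\gamma|k|^{-\tau}\le\beta^{\kappa A_1}|k|^{-\tau_0}.
\]
For each chord, cover the part of $\cP_0$ above it by $C\beta^{-1/2}$ squares of side $\beta^{1/4}$. On the doubled squares, Taylor polynomials of degree $\ell-2$ approximate $\Phi$ and $\tilde B$ in $C^{\ell_0}$ within $C\delta^{-\ell}\beta^{(\ell-1-\ell_0)/4}$. This is at most $\beta^{\kappa A_1}$ if $\ell$ is large.

Lemma \ref{lock} applies with $\beta^\kappa$ in place of $\mu$ and with $D=\ell$. It excludes a length $C\beta$ for each square, hence $C\beta^{1/2}$ on the chord. The sum over dyadic $\beta<\ve^{100}$ is $O(\ve)$. Fubini's theorem completes the proof. \qed

\section{Example: proof of Theorem \ref{T4}}\label{S4}

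The notation of this section is independent of that of Sections \ref{S2} and \ref{S3}.

\subsection{The Hamiltonian}

We single out the conjugate pairs $(x_j,y_j)$, $j=1,2$, and $(u_j,v_j)$, $j=1,2,3$, together with one more pair $(\varphi,w)$. The angle $\varphi$ is $u_4$ if $m_0\ge4$, and it is $x_3$ if $m_0=3$. The remaining actions are denoted by $I'$. From now on $x=(x_1,x_2)$, $y=(y_1,y_2)$ and $u=(u_1,u_2)$. Put
\[
H_0=\tfrac12|y|^2+v_1w+v_2v_3+\tfrac12|I'|^2 .
\]
Let $G$ be the box where $1\le y_1\le2$ and all other actions lie in $[-1,1]$. The assertions about $H_0$ in Theorem \ref{T4} are immediate.

Let $\epsilon>0$ be small, and put
\[
\alpha=w+\epsilon\sin u_2,\qquad g(x)=\sum_{k\in\Z^2\setminus\{0\}}e^{-|k|^2}e^{ik\cdot x}.
\]
The perturbed Hamiltonian is
\begin{equation}\label{ex}
\begin{split}
H={}&h(y,u)+\big(v_1+\epsilon g(x)\big)\alpha+v_2\big(v_3-\epsilon\sin u_1-\epsilon\alpha^3\big)\\
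&+\epsilon\cos u_2+\tfrac12|I'|^2 ,
\end{split}
\end{equation}
where $h$, constructed below, is exponentially close to $\frac12|y|^2$. Thus $\|H-H_0\|\le C\epsilon$, and in the end we take $\epsilon=\ve/C$.

The mechanism is as follows. The cubic term forces $u$ to be constant on any torus. Then $(v_1,v_2)$ is an exactly linear forced oscillator, whose squared frequency is $\epsilon^2\cos u_1\cos u_2$. The function $h$ allows only those $u$ for which this oscillator is in exact resonance.

\subsection{Locking for all frequencies}

Put $n=\lceil11/\epsilon\rceil$ and $O=[\frac12,3]\times[-2,2]$. Let $\cK$ be the set of primitive $k\in\Z^2$ with $1\le k_2\le n$ and $|k_1|\le5n$. Define
\[
\Pi(z,\omega)=\prod_{k\in\cK}\big((k\cdot\omega)^2-z\big).
\]
We need $\Pi$ to change sign for small $z$. This must hold even at rational $\omega$, where roots may coincide.

\begin{lemma}\label{sign}
For every $\omega\in O$ there are $z_\pm$ with $|z_\pm|\le57n^{-2}$, at distance at least $cn^{-2}$ from all roots of $\Pi(\cdot,\omega)$, such that $\pm\Pi(z_\pm,\omega)>0$.
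\end{lemma}

\begin{proof}
Take $z_+=-n^{-2}$. Put $\vartheta=\omega_2/\omega_1$, so that $|\vartheta|\le4$. We shall find $\kappa\in[\frac1{10n},\frac5{2n}]$ such that an odd number of the values $|k_1+k_2\vartheta|$, $k\in\cK$, lie below $\kappa$, and none lies within $\frac1{25n}$ of $\kappa$. Then $z_-=\omega_1^2\kappa^2$ works. The restriction $|k_1|\le5n$ is automatic for such small values.

By Dirichlet's theorem there are coprime $p,r$ with $1\le r\le10n$ and $|r\vartheta-p|\le\frac1{10n}$. Then $r|k_1+k_2\vartheta|$ is within $\frac1{10}$ of the integer $j(k)=|k_1r+k_2p|$.

If $r\le n$, only $k=(-p,r)$ has $j(k)=0$. Its value is at most $\frac1{10n}$, and all other values are at least $\frac9{10n}$. Take $\kappa=\frac1{2n}$.

Let $r>n$, so that $j(k)\ne0$ on $\cK$. It suffices to find an integer $1\le j_0\le2r/n$ such that the number of $k\in\cK$ with $j(k)\le j_0$ is odd. We then take $\kappa=(j_0+\frac12)/r$. After changing the sign of $k$ if necessary, the vectors with $j(k)=j$ are the primitive solutions of
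\[
k_1r+k_2p=j,\qquad 0<|k_2|\le n .
\]
This equation determines $k_2$ modulo $r$.

If $r>2n$, each $j$ occurs at most once. Dirichlet's theorem for $p/r$ shows that some $j\le r/n$ occurs. Take $j_0$ to be the least one.

If $n<r\le2n$, then $j=1$ occurs once or twice. If it occurs once, take $j_0=1$. Otherwise the two solutions $k,k'$ form a basis of $\Z^2$, and their second components have opposite signs and differ by $r$. The integer solutions for $j=2$ are $(1+l)k+(1-l)k'$, $l\in\Z$. For $l=0$ this vector is primitive and its second component has modulus in $(0,n)$. For $l=\pm1$ it is not primitive. For $|l|\ge2$ its second component exceeds $2r-n>n$ in modulus. So exactly three vectors have $j(k)\le2$, and we take $j_0=2$.
\end{proof}

Put
\[
\Psi(u,\omega)=\Pi(\epsilon^2\cos u_1\cos u_2,\omega),\qquad\Sigma=\{(u_2,\omega):\ |\cos u_2|\ge\tfrac12,\ \omega\in O\}.
\]

\begin{lemma}\label{V}
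There is a real entire function $V(u,\omega)$, periodic in $u$, such that $\partial_{u_1}V=\Psi S$ with $S\ge e^{-n^{13}}$ on $\T\times\Sigma$. On any fixed bounded complex set, $|V|\le e^{n^{13}}$ for large $n$.
\end{lemma}

\begin{proof}
Write $\varsigma=(u_2,\omega)$. Since $\#\cK\le11n^2$, we have $|\Psi|\le e^{n^3}$ on bounded complex sets. Also $57n^{-2}<\epsilon^2/2$. So for $\varsigma\in\Sigma$ the values $z_\pm$ of Lemma \ref{sign} are attained by $\epsilon^2\cos u_1\cos u_2$, at points $u_1=u_1^\pm(\varsigma)$. On the ball of radius $n^{-4}$ about $(u_1^\pm(\varsigma),\varsigma)$, every factor of $\Psi$ keeps its sign and has modulus at least $cn^{-2}$. Hence $\pm\Psi\ge e^{-n^3}$ on that ball.

Take an $n^{-6}$-net $\{\varsigma_j\}$ of $\Sigma$ with $O(n^{18})$ points. Let $c_j^\pm=(u_1^\pm(\varsigma_j),\varsigma_j)$. Put
\[
\mathrm d\big((u,\omega),(u',\omega')\big)=\sum_{i=1,2}\big(2-2\cos(u_i-u_i')+(\omega_i-\omega_i')^2\big),
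\]
\[
S_\pm=\sum_j\exp\big(-n^{12}\,\mathrm d(\,\cdot\,,c_j^\pm)\big),\qquad A_\pm(\varsigma)=\pm\int_0^{2\pi}\Psi S_\pm\,du_1 .
\]
Let $\varsigma\in\Sigma$. Inside the ball of radius $n^{-4}$ about $c_j^\pm$, the $j$-th term contributes to $A_\pm$ with a positive sign. Outside that ball it is at most $e^{-cn^4}$. The nearest point of the net contributes at least $cn^{-6}e^{-n^3}$. Therefore $A_\pm\ge e^{-2n^3}$ on $\Sigma$.

Put $S=A_-S_++A_+S_-$. Then $\int_0^{2\pi}\Psi S\,du_1=0$ identically, so $V=\int_0^{u_1}\Psi S\,du_1$ is periodic. The bounds follow because $S_\pm\ge e^{-Cn^{12}}$ on $\T\times\Sigma$, while $|S_\pm|\le e^{Cn^{12}}$ on bounded complex sets.
\end{proof}

Put $\eta=e^{-n^{14}}$. Let $h(y,u)$ be the critical value of
\[
\omega\mapsto y\cdot\omega-\tfrac12\,\omega\cdot\omega+\eta V(u,\omega)
\]
at its critical point near $\omega=y$. By the implicit function theorem, $h$ is holomorphic on any prescribed bounded complex domain when $n$ is large. It is within $\eta^{1/2}$ of $\frac12y\cdot y$ there. The critical point is $\omega=\partial_yh$, and so
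\begin{equation}\label{leg}
\partial_{u_1}h=\eta\,(\Psi S)(u,\partial_yh).
\end{equation}

\subsection{Nonexistence of tori}

The equations of motion of (\ref{ex}) include
\begin{align*}
\dot w&=\dot v_3=0,&\dot u_1&=\alpha,&\dot u_2&=v_3-\epsilon\sin u_1-\epsilon\alpha^3,\\
\dot u_3&=v_2,&\dot x&=\partial_yh,&\dot y&=-\epsilon\alpha\nabla g(x),
\end{align*}
and
\begin{align*}
\dot v_1&=-\partial_{u_1}h+\epsilon v_2\cos u_1,\\
\dot v_2&=-\partial_{u_2}h+\epsilon\sin u_2-\epsilon\cos u_2\,\big(v_1+\epsilon g(x)-3\epsilon\alpha^2v_2\big).
\end{align*}

\begin{proof}[Proof of {\rm i)}]
Suppose that $K$ is a quasiperiodic $m$-torus in $\T^d\times G$. On it the dot is $D_\omega$. A derivative has zero mean, and a function with zero derivative is constant. Consider
\[
\mathcal L=wu_2-\epsilon\cos u_2-v_3u_1-\epsilon\cos u_1 .
\]
This is a periodic function of $\theta$, because $u_1$ and $u_2$ are. The equations give $\dot{\mathcal L}=-\epsilon\alpha^4$. Hence $\alpha=0$, and so $u_1$ and $y$ are constant. Now $\dot u_2$ is constant with zero mean, so $u_2$ is constant. In the same way $x=(\theta_1,\theta_2)+x^0$ with $x^0$ constant, and $\omega':=(\omega_1,\omega_2)=\partial_yh\in O$.

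The mean of the equation for $v_2$ gives $\sin u_2=[v_1]\cos u_2+O(\epsilon)$. Since $|v_1|\le1$, it follows that $|\cos u_2|\ge\frac12$. The mean of the equation for $u_3$ gives $[v_2]=0$. Then the mean of the equation for $v_1$ gives $\partial_{u_1}h=0$. By (\ref{leg}) and Lemma \ref{V}, $\Psi(u,\omega')=0$. Thus there is $k\in\cK$ with
\[
(k\cdot\omega')^2=z:=\epsilon^2\cos u_1\cos u_2 .
\]
Take the $k$-th Fourier coefficient in the equations for $v_1$ and $v_2$, and eliminate $v_1$. The result is
\begin{equation}\label{contra}
\big((k\cdot\omega')^2-z\big)\,\hat v_2(k)=i\epsilon^2\cos u_2\,(k\cdot\omega')\,e^{-|k|^2}e^{ik\cdot x^0}.
\end{equation}
The left side is zero. The right side is not, because $k\cdot\omega'\ne0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm ii)}]
Call a quantity \emph{negligible} if it is $O(e^{-cn^{15}})$ for some $c>0$ independent of $n$. This property is preserved by taking fixed roots, and by multiplication by $e^{Cn^{14}}$. For small $\ve$ we have $\exp(-\ve^{-16})\le e^{-n^{15}}$. So the equations of motion above hold for $H_0+\hat P$ up to negligible terms.

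Let $K$ be a torus as in ii), and let $\psi$ be a periodic function with Lipschitz constant at most $e^{Cn}$. If $[\psi^4]$ or $[\psi^2]$ is negligible, then so is $\sup|\psi|$. Moreover, by Parseval's identity, for every $R\ge1$,
\[
\|\psi-[\psi]\|_{L^2}\le e^nR^m\|D_\omega\psi\|_{L^2}+Ce^{Cn}/R .
\]
Optimizing in $R$, we see that $\psi-[\psi]$ is negligible whenever $D_\omega\psi$ is. We normalize the lifts of $u_1,u_2$ so that they are bounded by $e^{Cn}$.

With these facts, each step in the proof of i) holds up to negligible errors. The mean of $\dot{\mathcal L}$ shows that $\alpha$ is negligible. Then $v_3$, $u_1$, $y$, $u_2$ and $x-(\theta_1,\theta_2)$ are constant up to negligible errors, and we evaluate $z$ and $\Psi$ at these constants. We find again that $\omega'\in O$ and $|\cos u_2|\ge\frac12$, and that $\eta(\Psi S)(u,\omega')$ is negligible. Since $\eta S\ge e^{-2n^{14}}$, the product $\Psi(u,\omega')$ is negligible. It has at most $11n^2$ factors, so
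\[
|(k\cdot\omega')^2-z|\le e^{-cn^{13}}\qquad\text{for some }k\in\cK .
\]
Identity (\ref{contra}) holds up to a negligible error. Its left side is $O(e^{-cn^{13}})$, while its right side has modulus at least $e^{-Cn^2}$. This is impossible for large $n$.
\end{proof}

\appendix
\section{Sublevel estimates}

The following estimates are standard in KAM theory under R\"ussmann's condition \cite{Rus}.

\begin{lemma}\label{sub}
Let $\psi$ be a function on an interval of bounded length. Let $0<\eta\le1$ and $R\ge2$.
\begin{itemize}
\item[\rm(a)] If $\psi$ is real and $|\psi^{(j)}|\ge a>0$ with $j\ge1$, then $|\{|\psi|\le\eta\}|\le C(\eta/a)^{1/j}$.
\item[\rm(b)] If $|\psi|_{C^{l+1}}\le R$ and $\max_{j\le l}|\psi^{(j)}|\ge1/R$ everywhere, then $|\{|\psi|\le\eta\}|\le CR^3\eta^{1/l}$.
\item[\rm(c)] If $|\psi|_{C^{n_0q}}\le R$ and $\max_{j\le q}|\psi^{(j)}(h)|\ge1/R$, then $\max_{j\le n_0q}|(\psi^{n_0})^{(j)}(h)|\ge R^{-C}$.
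\end{itemize}
\end{lemma}

\begin{proof}
(a) A set of measure $r$ contains $j+1$ points at mutual distances at least $r/(j+1)$. For points of the sublevel set, the divided difference of $\psi$ is at most $C\eta r^{-j}$ in modulus. It is also at least $a/j!$.

(b) Cut the interval into $CR^2$ pieces. On each piece, one fixed derivative of $\operatorname{Re}\psi$ or $\operatorname{Im}\psi$, of order at most $l$, has modulus at least $1/(4R)$. If the order is positive, apply (a). If it is zero, the sublevel set misses the piece unless $\eta\ge1/(4R)$, and in that case the bound is trivial.

(c) We may replace $\psi$ by its Taylor polynomial of degree $n_0q$ at $h$. Put $r=cR^{-2n_0}$ with $c$ small. On $[h,h+r]$ we have $\sup|\psi|\ge c'r^q/R$, with $c'$ independent of $c$. Hence $\sup|\psi^{n_0}|\ge(c'/R)^{n_0}r^{n_0q}$. The terms of $\psi^{n_0}$ of degree greater than $n_0q$ contribute at most $CR^{n_0}r^{n_0q+1}$, which is less than half of this. So one of the lower coefficients is at least $R^{-C}$.
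\end{proof}

\end{document}
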